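\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\title{Marchenko--Pastur type theorem for independent MRW processes:\\ the whole range of intermittency, density and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
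We consider the empirical covariance matrix of many independent Multifractal Random Walks observed at high frequency. Allez, Rhodes and Vargas found its limiting spectrum for an intermittency parameter $\gamma^2<1/3$ and conjectured that their equations hold for all $\gamma^2<2$. We prove this conjecture and its log-infinitely divisible version. More generally, the spectral measure converges almost surely for independent copies of any continuous semimartingale, with no further assumption; this can fail when jumps are allowed. Away from the origin the limit always has a locally $1/3$-H\"older density, and the exponent is optimal. In the lognormal case its tail is of exact order $\lambda^{-2/\gamma^2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The law of Marchenko and Pastur \cite{MP} describes the eigenvalues of a large empirical covariance matrix made of pure noise. In finance it is the usual benchmark for deciding which measured correlations are significant \cite{BP}. Real prices have a volatility which is random, intermittent and persistent, and one would like to know what the benchmark becomes for independent assets with these features.

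Let $X^1,\dots,X^N$ be independent copies of a process $X$ on $[0,1]$, observed on a grid of mesh $1/T$. The $N\times T$ matrix of returns and the empirical covariance matrix are
\begin{equation}\label{model}
X_N(i,t)=X^i\Big(\frac tT\Big)-X^i\Big(\frac{t-1}T\Big),\qquad R_N=X_NX_N^{\top}.
\end{equation}
We study the empirical spectral measure $\mu_{R_N}$ as $N\to\infty$ with $N/T\to q\in(0,\infty)$. If $X$ is a Brownian motion, the limit is the Marchenko--Pastur law. Its density on $(0,\infty)$ is
\[
\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi q\lambda}\,\ind_{[\lambda_-,\lambda_+]}(\lambda),\qquad \lambda_\pm=(1\pm\sqrt q)^2 .
\]

A Multifractal Random Walk (MRW) is a process $X(t)=B(M[0,t])$, where $B$ is a Brownian motion and $M$ is an independent Multifractal Random Measure (MRM) \cite{BM}. In the lognormal case, $M$ is the Gaussian multiplicative chaos with kernel $\gamma^2\ln_+(\tau/|t-u|)$, and it is nondegenerate exactly when $\gamma^2<2$. Allez, Rhodes and Vargas \cite{ARV} proved that $\mu_{R_N}$ converges in probability when $\gamma^2<1/3$ and $q\le1$, and they described the limit by two equations. They treated log-infinitely divisible MRM under the conditions $\zeta(2)>5-4\zeta'(1)$ and $\zeta(2+\delta)>1$ on the structure exponent. They conjectured that nondegeneracy suffices in both cases. They also left open the continuity of the density, which their numerical method assumes, and the behaviour of the tail. We know of no later improvement on these points.

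We prove both conjectures, with almost sure convergence and for every $q$. They follow from a theorem on arbitrary continuous semimartingales, which needs no moment, no stationarity, and no independence between the volatility and the noise. It thus covers the critical value $\gamma^2=2$ and models with a leverage effect. The limit depends only on $q$ and on the law of the quadratic variation. We then prove that it has a $1/3$-H\"older density away from $0$, with a bound depending only on $q$, and we compute its tail. An example shows that the convergence theorem does not extend to all martingales with jumps. We do not treat particular models with jumps, such as the one given by supercritical chaos.

Several earlier results are close to ours. Matrices with a bounded continuous variance profile are studied in \cite{HLN}, and diffusions with a common volatility factor in \cite{ZL}. The role of quadratic forms for matrices with independent rows is well known \cite{BZ}. Yaskov \cite{Yas} compares such rows with conditionally Gaussian ones having a random covariance, which is the form that an MRW already has. When this covariance is a random scalar, the limit is a compound free Poisson law; see \cite{Xie} for a treatment without moments and \cite{CCH} for its tail. For equations of the type met here, $1/3$-H\"older regularity was proved by Ajanki, Erd\H os and Kr\"uger \cite{AEK} and by Alt \cite{Alt}. They assume that the variance profile is primitive and maps $L^2$ to $L^\infty$. The second condition fails for a singular measure such as an MRM, and our estimate uses neither.

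The proof of convergence relies on the rank one resolvent identity of \cite{SB}. Unlike \cite{ARV}, we never remove a column of $X_N$, so the time correlations of $M$ do not have to be estimated. On the negative real axis the limiting equation satisfies a comparison principle in $L^1$, and this replaces all moment assumptions.

Section 2 recalls the construction of MRM and fixes the notations. The convergence theorems are stated in Section 3 and the properties of the limit in Section 4. The proofs are in Section 5. The appendices contain a Girsanov transform and two examples.

\section{Background and notations}

\subsection{Multifractal random measures}\label{sec:mrm}

Let $\varphi$ be the characteristic exponent of an infinitely divisible law. Put $\psi(p)=\varphi(-ip)$ and $\zeta(p)=p-\psi(p)$, and assume $\psi(1)=0$. Equip $\R\times(0,\infty)$ with the measure $\theta=y^{-2}du\,dy$, and let $\Lambda$ be an independently scattered random measure with $\E[e^{ip\Lambda(A)}]=e^{\varphi(p)\theta(A)}$. Given $\tau>0$, set
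\[
A_\epsilon(t)=\{(u,y):\ y\ge\epsilon,\ |u-t|\le\tfrac12\min(y,\tau)\},\qquad
\omega_\epsilon(t)=\Lambda(A_\epsilon(t)),\qquad M_\epsilon(dt)=e^{\omega_\epsilon(t)}dt .
\]
We take a c\`adl\`ag version of $\omega_\epsilon$, and write $\mathcal F_\epsilon$ for the $\sigma$-field generated by $\Lambda$ on $\{y\ge\epsilon\}$. As $\epsilon\to0$, $M_\epsilon$ converges vaguely, almost surely, to a stationary measure $M$, the MRM.

We use the following results of Barral and Jin \cite[Section 1]{BJ}, which complete those of \cite{BM}. The measure $M$ is nondegenerate if and only if $\psi'(1^-)<1$. In that case $M$ has no atoms, and the convergence holds in $L^1$, so that for bounded Borel sets $A$
\begin{equation}\label{mart}
\E[M(A)\mid\mathcal F_\epsilon]=M_\epsilon(A),\qquad \E[M(dx)]=dx .
\end{equation}
Moreover, for $p>1$, $\E[M([0,1])^p]<\infty$ if and only if $\zeta(p)>1$.

The lognormal case is $\psi(p)=\gamma^2(p^2-p)/2$, and nondegeneracy then means $\gamma^2<2$. For $\gamma^2=2$, the measures $\sqrt{\ln(1/\epsilon)}\,M_\epsilon$ converge in probability to a stationary measure without atoms, the critical MRM \cite{DRSV,BKNSW}.

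\subsection{Notations}

A \emph{clock} is a random finite measure $M$ on $[0,1]$ which almost surely has no atoms. We write $M(f)=\int f\,dM$ and $Z=M([0,1])$. The clock of a continuous semimartingale $X$ is $M=d\langle X\rangle$. Every clock arises in this way: take $X(t)=B(M[0,t])$ with $B$ independent of $M$.

A clock has \emph{bounded intensity} if $\E[M(dx)]=\ell(x)dx$ with $\ell\le c$ for some $c>0$. We then fix a \emph{Palm kernel}, that is, a measurable family of laws of random finite measures $M^x$, $x\in[0,1]$, such that for all measurable $F\ge0$
\begin{equation}\label{palm}
\E\int_0^1F(x,M)\,M(dx)=\int_0^1\ell(x)\,\E[F(x,M^x)]\,dx .
\end{equation}
It exists by disintegration. A clock is \emph{bounded} if, in addition, $Z$ is bounded by a constant.

Let $r_1,\dots,r_N\in\R^T$ be the rows of $X_N$. Put $\widetilde R_N=X_N^\top X_N=\sum_ir_ir_i^\top$ and $I_t=((t-1)/T,t/T]$. A \emph{step function} is a function which is constant on each $I_t$. As in \cite{ARV}, for $z\in\C_+=\{\Im z>0\}$ we set
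\[
B_N=\begin{pmatrix}0&X_N^\top\\X_N&0\end{pmatrix},\qquad G_N(z)=(z-B_N)^{-1},
\]
\[
L^{1,z}_N(f)=\frac1T\sum_{t=1}^Tf\Big(\frac tT\Big)G_N(z)_{tt},\qquad
L^{2,z}_N(f)=\frac1N\sum_{i=1}^Nf\Big(\frac iN\Big)G_N(z)_{T+i,T+i}.
\]
The diagonal blocks of $G_N(z)$ are $z(z^2-\widetilde R_N)^{-1}$ and $z(z^2-R_N)^{-1}$. The limit of $\mu_{R_N}$ will be called $\rho$ or $\rho_M$. We write $\upsilon$ for the symmetric law whose image under $x\mapsto x^2$ is $\rho$, and
\[
\mu_z=\int\frac{\upsilon(dx)}{z-x}=\int\frac{z\,\rho(d\lambda)}{z^2-\lambda}.
\]
The symbol $\|\cdot\|$ denotes the operator norm of a matrix or the total variation of a measure, and $\|\cdot\|_1$ is the norm of $L^1([0,1],dx)$. Almost sure statements hold for any coupling of the matrices $X_N$.

\section{Main results}

\subsection{Lognormal multifractal random walk}

The first theorem proves Conjecture 3.5 of \cite{ARV}. As there, $(a)_+$ stands for $\max(a,1)$.

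\begin{theorem}\label{th:logn}
Let $X$ be a lognormal MRW with $0\le\gamma^2<2$, and let $q\in(0,\infty)$.

i) There is a deterministic probability measure $\rho$ such that, almost surely and in expectation, $\mu_{R_N}\to\rho$ and $\mu_{B_N}\to\frac{2q}{1+q}\upsilon+\frac{1-q}{1+q}\delta_0$ weakly.

ii) For every $z\in\C_+$ there is a unique bounded Borel function $K_z$ with $\Im K_z\le0$ such that, for all $x\in[0,1]$,
\begin{equation}\label{eq:logn}
K_z(x)=\bigg(z-q\,\E\bigg[\Big(z-\int_0^1\Big(\frac{\tau}{|t-x|}\Big)_+^{\gamma^2}K_z(t)\,M(dt)\Big)^{-1}\bigg]\bigg)^{-1}.
\end{equation}
The inner integral converges absolutely, almost surely. Picard iteration, started from any bounded Borel function with nonpositive imaginary part, converges to $K_z$ uniformly and geometrically fast. Moreover
\begin{equation}\label{eq:mu}
\mu_z=\E\big[(z-M(K_z))^{-1}\big],\qquad \int_0^1K_z(x)\,dx=q\mu_z+\frac{1-q}z .
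\end{equation}

iii) For every $z\in\C_+$ and every continuous $f$, almost surely and in expectation,
\[
L^{1,z}_N(f)\to\int_0^1fK_z\,dx,\qquad L^{2,z}_N(f)\to\mu_z\int_0^1f\,dx .
\]

iv) Let $(K^\epsilon_z,\mu^\epsilon_z)$ solve the same system with $M_\epsilon$ in place of $M$ and the weight $e^{\operatorname{Cov}(\omega_\epsilon(t),\omega_\epsilon(x))}$ in place of $(\tau/|t-x|)_+^{\gamma^2}$. Then $\|K^\epsilon_z-K_z\|_1\to0$ and $\mu_z^\epsilon\to\mu_z$ as $\epsilon\to0$.
\end{theorem}

The sign condition on $K_z$ is needed: for $\gamma=0$, the constant solutions of \eqref{eq:logn} are the roots of a quadratic equation.

\subsection{General multifractal random walk}

For $x\in\R$, let $\Lambda^x$ be the independently scattered measure with control measure $\theta$ whose exponent is $p\mapsto\varphi(p-i)$ on the cone $A_0(x)$ and $\varphi$ outside it. Put $M^x_\epsilon(dt)=e^{\Lambda^x(A_\epsilon(t))}dt$.

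\begin{theorem}\label{th:mrm}
Let $M$ be any nondegenerate MRM. For each $x$, the measures $M^x_{1/n}$ converge vaguely, almost surely, to a Radon measure $M^x$. All the conclusions of Theorem \ref{th:logn} hold, with \eqref{eq:logn} replaced by
\[
K_z(x)=\Big(z-q\,\E\Big[\Big(z-\int_0^1K_z\,dM^x\Big)^{-1}\Big]\Big)^{-1}.
\]
In iv), the approximating system is the one built from $M_\epsilon$ and $M^x_\epsilon$.
\end{theorem}

In \cite[Theorem 3.7]{ARV}, $M^x$ is written as a reweighting of $M$ which involves $\psi(2)$. The description above also makes sense when $\psi(2)=\infty$.

\subsection{Continuous semimartingales}

\begin{theorem}\label{th:gen}
Let $X$ be any continuous semimartingale on $[0,1]$, with clock $M$, and let $q\in(0,\infty)$. For every $s>0$ there is a Borel function $k_s:[0,1]\to[0,1]$, unique up to Lebesgue null sets, such that
\begin{equation}\label{eq:gen}
\int_0^1f\,(1-k_s)\,dx=q\,\E\Big[\frac{M(fk_s)}{s+M(k_s)}\Big]\qquad\text{for all bounded Borel }f .
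\end{equation}
Almost surely and in expectation, $\mu_{R_N}$ converges weakly to the probability measure $\rho_M$ determined by
\begin{equation}\label{eq:rho}
\int\frac{s\,\rho_M(d\lambda)}{s+\lambda}=\E\Big[\frac s{s+M(k_s)}\Big]=1-\frac1q\int_0^1(1-k_s)\,dx,\qquad s>0 .
\end{equation}
\end{theorem}

This applies to the critical MRW, for which $\E[Z]=\infty$. When the intensity is bounded, we recover a system of the previous form.

\begin{theorem}\label{th:bdd}
Suppose in addition that $M$ has bounded intensity. Then i), ii) and iii) of Theorem \ref{th:logn} hold, with \eqref{eq:logn} replaced by $K_z=\Phi_zK_z$, where
\[
\Phi_zg(x)=\Big(z-q\,\ell(x)\,\E\big[(z-M^x(g))^{-1}\big]\Big)^{-1}.
\]
\end{theorem}

Continuity cannot be removed from Theorem \ref{th:gen}, even if one only asks for the existence of a limit.

\begin{proposition}\label{pr:jumps}
Let $U$ be uniform on $[0,1]$ and $U'=U+\frac12 \pmod 1$. Let $X(t)=B(M[0,t])$ with $M=\delta_U+\delta_{U'}$ independent of $B$, and take $T=N$. Then $\E[\mu_{R_N}]$ does not converge weakly.
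\end{proposition}

\section{Density and tails of the limiting measure}

\begin{theorem}\label{th:dens}
For every clock, $\upsilon$ has a continuous density on $\R\setminus\{0\}$. For $0<x<y$,
\[
\upsilon(x)\le\frac1{\pi\sqrt q\,x},\qquad
|\upsilon(x)-\upsilon(y)|\le5\,(1+q^{-1/2})^2\,x^{-4/3}\,(y-x)^{1/3}.
\]
\end{theorem}

The Marchenko--Pastur law attains the first bound at $x^2=1+q$. The exponent $1/3$ cannot be improved, as shown in Appendix \ref{app:ex}.

\begin{theorem}\label{th:tail}
i) If $\E[M(dx)]\le c\,dx$ and $\beta=\sqrt{qc}$, then for all $y\ge0$
\[
\P\big(\sqrt Z>y+\beta\big)\le\rho_M\big((y^2,\infty)\big)\le\P\big(\sqrt Z>y-\beta\big).
\]

ii) Let the clock $M$ be the restriction to $[0,1]$ of a stationary random measure on $\R$. If $\P(Z>\lambda)$ is regularly varying with negative index, then $\rho_M((\lambda,\infty))\sim\P(Z>\lambda)$ as $\lambda\to\infty$.
\end{theorem}

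The Brownian case with $q<1$ shows that $\beta$ cannot be decreased in either inequality of i).

\begin{corollary}\label{cor}
i) For a nondegenerate MRM, $\rho(\{0\})=\max(0,1-1/q)$. For $p>1$, the $p$-th moment of $\rho$ is finite if and only if $\zeta(p)>1$.

ii) In the lognormal case with $0<\gamma^2<2$, there is $c_\gamma>0$, depending only on $\gamma$, such that
\[
\rho((\lambda,\infty))\sim c_\gamma\,\tau^{2/\gamma^2-1}\,\lambda^{-2/\gamma^2}\qquad(\lambda\to\infty).
\]
For the critical MRM with $\tau=1$, $\lambda\,\rho((\lambda,\infty))$ has a positive finite limit.

iii) In the lognormal case with $0<\gamma^2<2$ and $q\le1$, the density of $\rho$ is positive on the whole of $(0,\infty)$.
\end{corollary}

Part ii) explains the numerical observation of \cite{ARV} that the tail grows with $\gamma^2$ and with $\tau$: the first parameter sets the exponent, and the second enters the constant. By iii), any positive intermittency also closes the gap $(0,\lambda_-)$ of the Marchenko--Pastur law.

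\section{Proofs of the main results}

\subsection{The system for a clock of bounded intensity}

We use contraction in the hyperbolic metric, as in \cite{HRS,AEK}.

\begin{lemma}\label{lem:picard}
Let $M$ have bounded intensity, and let $\mathcal D$ be the set of bounded Borel functions $g$ with $\Im g\le0$. For $z\in\C_+$, $\Phi_z$ has a unique fixed point $K_z\in\mathcal D$. For each $g\in\mathcal D$, $\Phi_z^ng\to K_z$ uniformly and geometrically fast. The map $z\mapsto K_z(x)$ is holomorphic, and $|K_z|\le1/\Im z$. For $z=i\sqrt s$, the function $zK_z$ takes values in $[0,1]$ and solves \eqref{eq:gen}.
\end{lemma}

\begin{proof}
Let $\eta=\Im z$. For $g\in\mathcal D$, the variable $H=(z-M^x(g))^{-1}$ satisfies $|H|\le1/\eta$ and $\Im H<0$. Hence $\Im(1/\Phi_zg)\ge\eta$ and $|1/\Phi_zg|\le|z|+qc/\eta$. So all the functions $\Phi_zg$ take values in one compact subset of the open lower half-plane. On this set,
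\[
d(a,b)=\frac{|a-b|}{\sqrt{\Im a\,\Im b}}
\]
is comparable to $|a-b|$. Note that $d(1/a,1/b)=d(a,b)$.

Suppose that $d(g_1,g_2)\le\delta$ everywhere. By the Cauchy--Schwarz inequality,
\[
|M^x(g_1-g_2)|\le\delta\sqrt{M^x(|\Im g_1|)\,M^x(|\Im g_2|)},
\]
so $d(H_1,H_2)\le\delta$. In the same way, $u_j=q\ell(x)\E[H_j]$ satisfy $|u_1-u_2|\le\delta\sqrt{\Im u_1\Im u_2}$. Since $|\Im u_j|\le qc/\eta$,
\[
d(\Phi_zg_1,\Phi_zg_2)=d(z-u_1,z-u_2)\le\delta\prod_{j=1,2}\Big(\frac{|\Im u_j|}{\eta+|\Im u_j|}\Big)^{1/2}\le\frac{qc}{qc+\eta^2}\,\delta .
\]
This gives existence, uniqueness and geometric convergence, locally uniformly in $z$. The iterates of $g=1/z$ are holomorphic in $z$, and so is their limit.

In the variables $k=zg$ and $w=z^2$, the map $\Phi_z$ reads
\begin{equation}\label{iter}
k\longmapsto\Big(1+q\,\ell(x)\,\E\big[(M^x(k)-w)^{-1}\big]\Big)^{-1}.
\end{equation}
For $w=-s$ it preserves the functions with values in $[0,1]$. By \eqref{palm}, its fixed point solves \eqref{eq:gen}.
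\end{proof}

\subsection{A comparison principle and the equation for a general clock}

Replacing $X$ by $X/\sqrt s$ and $M$ by $M/s$, we may take $s=1$. For a Borel function $k:[0,1]\to[0,1]$, define a finite signed measure by
\[
D_M[k](f)=\int_0^1f\,(k-1)\,dx+q\,\E\Big[\frac{M(fk)}{1+M(k)}\Big].
\]
Equation \eqref{eq:gen} says that $D_M[k]=0$.

\begin{lemma}\label{lem:comp}
For clocks $M,M'$ on the same probability space and $k,k'$ as above,
\begin{align}
\|k-k'\|_1&\le\big(D_M[k]-D_M[k']\big)\big(\sgn(k-k')\big),\label{comp}\\
\|D_M[k]-D_{M'}[k']\|&\le\|k-k'\|_1+2q\,\E\big[1\wedge\|kM-k'M'\|\big].\label{cont}
\end{align}
In particular, if $D_M[k]=D_{M'}[k']=0$, then
\begin{equation}\label{stab}
\|k-k'\|_1\le2q\,\E\big[1\wedge\|M-M'\|\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\{k>k'\}$. Put $u=M(k\ind_A)$ and $v=M(k\ind_{A^c})$, and define $u',v'$ likewise from $k'$. Then $u\ge u'$ and $v\le v'$, so
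\[
\frac u{1+u+v}\ge\frac{u'}{1+u'+v'} .
\]
Therefore $(D_M[k]-D_M[k'])(A)\ge\int_A(k-k')\,dx$. Exchanging $k$ and $k'$ and adding gives \eqref{comp}. For finite positive measures $\alpha,\alpha'$ we have
\[
\Big\|\frac{\alpha}{1+\|\alpha\|}-\frac{\alpha'}{1+\|\alpha'\|}\Big\|\le2\,\big(1\wedge\|\alpha-\alpha'\|\big),
\]
which gives \eqref{cont}. Finally, if $D_M[k]=D_{M'}[k']=0$, then \eqref{comp} yields $\|k-k'\|_1\le\|D_M[k']-D_{M'}[k']\|$, and \eqref{cont} yields \eqref{stab}.
\end{proof}

\begin{lemma}\label{lem:exist}
For every clock $M$, equation \eqref{eq:gen} has a solution, unique up to Lebesgue null sets. There are bounded clocks $M_n\le M$, not depending on $s$, whose solutions converge to it in $L^1$. If $M$ has bounded intensity, then also $\|M_n-M\|\to0$ in probability.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{comp}. Let $\mathcal N$ be a Borel set of Lebesgue measure zero which carries the singular part of the finite measure $\E[M/(1+Z)]$; take $\mathcal N=\emptyset$ if there is no singular part. Put $M'=\ind_{\mathcal N^c}M$. Each Lebesgue null set is almost surely $M'$-null. Hence the finite measure $\E[\ind_{\{Z\le n\}}M']$ has a density $\ell_n$. Choose $c_n$ with $\int_{\{\ell_n>c_n\}}\ell_n\,dx\le1/n$, and set
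\[
M_n(dx)=\ind_{\{Z\le n\}}\ind_{\{\ell_n(x)\le c_n\}}M'(dx).
\]
These clocks are bounded, and $\|M_n-M'\|\to0$ in probability.

Lemma \ref{lem:picard} gives a solution $k^n$ for $M_n$. By \eqref{stab}, $k^n$ converges in $L^1$ to some $k$, which we take equal to $0$ on $\mathcal N$. Along a subsequence, $k^n\to k$ Lebesgue almost everywhere, hence almost surely $M'$-almost everywhere. Since $kM=kM'$, we get $\|k^nM_n-kM\|\to0$ in probability along this subsequence. Now \eqref{cont} shows that $D_M[k]=0$.
\end{proof}

\subsection{Quadratic forms and concentration inequalities}

Write $X=X(0)+Y+V$, where $Y$ is a continuous local martingale and $V$ is a continuous process with finite total variation $|V|$ on $[0,1]$. Let $r\in\R^T$ be the vector of returns of $X$, and put $\delta_T=\max_tM(I_t)$.

\begin{lemma}\label{lem:quad}
If $Z+|V|\le L$ for a constant $L$, then $\E[\delta_T]\to0$ and
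\begin{equation}\label{quad}
\sup_{\|A\|\le1}\E\Big|r^\top Ar-\sum_tA_{tt}M(I_t)\Big|\longrightarrow0\qquad(T\to\infty).
\end{equation}
The supremum is over deterministic real $T\times T$ matrices.
\end{lemma}

\begin{proof}
The first claim holds because $M$ has no atoms and $\delta_T\le L$. For the second, we may assume that $A$ is symmetric. Let $y(u)$ be the vector martingale with coordinates $y_t(u)=\int_0^u\ind_{I_t}dY$, and let $y=y(1)$. By It\^o's formula,
\[
y^\top Ay-\sum_tA_{tt}M(I_t)=2\sum_t\int_{I_t}(Ay(u))_t\,dY(u).
\]
The bracket of this stochastic integral is at most $4\delta_TW$, where $W=\sum_t\sup_u(Ay(u))_t^2$. Doob's inequality gives $\E[W]\le4\E|Ay|^2\le4L$. By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities, the $L^1$ norm of the integral is at most $C\sqrt{L\,\E[\delta_T]}$, with $C$ universal.

The vector $v=r-y$ of increments of $V$ satisfies $|v|^2\le L\max_t|v_t|\le L^2$. So $\E|v|^2\to0$ by continuity of $V$. We conclude with $|r^\top Ar-y^\top Ay|\le|v|(2|y|+|v|)$.
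\end{proof}

Let $G=(1+\widetilde R_N)^{-1}$, and let $G^{(i)}$ be the same matrix with the row $r_i$ removed. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
Gr_i=\frac{G^{(i)}r_i}{1+r_i^\top G^{(i)}r_i},\qquad
P_i:=G^{(i)}-G=\big(1+r_i^\top G^{(i)}r_i\big)\,Gr_ir_i^\top G .
\end{equation}
The matrix $P_i$ has rank at most one and $0\le P_i\le1$, so $\tr P_i\le1$.

\begin{lemma}\label{lem:var}
If the rows are independent and $|r_i|^2\le L+1$, then for every deterministic real diagonal matrix $A$,
\[
\Var(\tr AG)\le(L+2)\,\|A\|\,\tr|A| .
\]
\end{lemma}

\begin{proof}
By \eqref{SM}, $\sum_iP_i\le(L+2)\,G\widetilde R_NG\le L+2$. Since $G^{(i)}$ does not depend on $r_i$, the Efron--Stein inequality gives
\[
\Var(\tr AG)\le\sum_i\E\big[(\tr AP_i)^2\big]\le\|A\|\sum_i\E\big[\tr|A|P_i\big]\le(L+2)\,\|A\|\,\tr|A| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:as}
For $z\in\C_+$, $f$ bounded and $j=1,2$, we have $L^{j,z}_N(f)-\E[L^{j,z}_N(f)]\to0$ almost surely.
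\end{lemma}

\begin{proof}
Changing one row of $X_N$ changes $G_N(z)$ by a matrix of rank at most $2$ and norm at most $2/\Im z$. It therefore changes $L^{j,z}_N(f)$ by $O(1/N)$. Apply McDiarmid's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{Convergence of the diagonal of the resolvent}

\begin{proposition}\label{pr:diag}
Let $X$ be a continuous semimartingale and $s>0$. The step function $\kappa_N$, equal to $\E[s(s+\widetilde R_N)^{-1}_{tt}]$ on $I_t$, converges to $k_s$ in $L^1$.
\end{proposition}

\begin{proof}
Again we take $s=1$, and we write $k=k_1$.

\emph{Step 1: truncation.} Since $\tr P_i\le1$, changing one row changes $G$ by at most $2$ in trace norm. So if each row is modified on an event of probability at most $p$, then $\kappa_N$ moves by at most $2pN/T$ in $L^1$. If $M$ is modified on such an event, then $k$ moves by at most $2qp$, by \eqref{stab}.

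Stop $X$ when the sum of its bracket and of the variation of $V$ reaches $L$. This modifies $(X,M)$ on an event whose probability tends to $0$ as $L\to\infty$. We may therefore assume $Z+|V|\le L$. By \eqref{quad} with $A$ the identity, $\E\big||r|^2-Z\big|\to0$, and hence $\E[|r|^2\ind_{\{|r|^2>L+1\}}]\to0$. So we may also replace each $r_i$ by $r_i\ind_{\{|r_i|^2\le L+1\}}$, and \eqref{quad} remains true.

\emph{Step 2: the approximate equation.} Let $h_N$ be the step function equal to $\E[G^{(1)}_{tt}]$ on $I_t$. It takes values in $[0,1]$, and $\|h_N-\kappa_N\|_1\le1/T$. Let $f$ be a step function with $|f|\le1$, and let $F$ be the diagonal matrix of its values. From $1-G=\sum_iGr_ir_i^\top$ and \eqref{SM},
\begin{equation}\label{exact}
\int_0^1f\,(1-\kappa_N)\,dx=\frac NT\,\E\Big[\frac{r_1^\top FG^{(1)}r_1}{1+r_1^\top G^{(1)}r_1}\Big].
\end{equation}
In this step, $M$ denotes the clock of $X^1$. The matrix $G^{(1)}$ is independent of $(r_1,M)$, and $\|FG^{(1)}\|\le1$. By \eqref{quad}, uniformly in $f$,
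\[
\E\big|r_1^\top FG^{(1)}r_1-\tr AG^{(1)}\big|\to0,\qquad\text{where }A=F\diag(M(I_t))_t .
\]
Given $M$, the variable $\tr AG^{(1)}$ has mean $M(fh_N)$. Its conditional variance is at most $(L+2)L\delta_T$, by Lemma \ref{lem:var} applied to the other $N-1$ rows. Thus
\[
\sup_f\,\E\big|r_1^\top FG^{(1)}r_1-M(fh_N)\big|\to0 .
\]
We use this for the numerator in \eqref{exact}, and with $f=1$ for the denominator. Both denominators are at least $1$, and $|M(fh_N)|\le L$. It follows that
\begin{equation}\label{defect}
\sup\big\{|D_M[h_N](f)|:\ f\text{ a step function},\ |f|\le1\big\}\to0 .
\end{equation}

\emph{Step 3: comparison.} Continuous functions are dense in $L^1(dx+\E[M])$. So there are step functions $g_N$, with values in $[0,1]$, which converge to $k$ in this space. By \eqref{cont}, $\|D_M[g_N]\|\to0$. Since $f_N=\sgn(h_N-g_N)$ is a step function, \eqref{comp} and \eqref{defect} give
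\[
\|h_N-g_N\|_1\le|D_M[h_N](f_N)|+\|D_M[g_N]\|\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{th:logn}, \ref{th:mrm}, \ref{th:gen} and \ref{th:bdd}}

\emph{Proof of Theorem \ref{th:gen}.} Lemma \ref{lem:exist} gives $k_s$. The second equality in \eqref{eq:rho} is \eqref{eq:gen} with $f=1$. Since $R_N$ and $\widetilde R_N$ have the same nonzero eigenvalues, Proposition \ref{pr:diag} gives
\[
\E\int\frac{s\,\mu_{R_N}(d\lambda)}{s+\lambda}=1-\frac TN\int_0^1(1-\kappa_N)\,dx\longrightarrow\E\Big[\frac s{s+M(k_s)}\Big].
\]
The limit is at least $\E[s/(s+Z)]$, which tends to $1$ as $s\to\infty$. Hence $\E[\mu_{R_N}]$ is tight and converges to a probability measure satisfying \eqref{eq:rho}. Lemma \ref{lem:as}, with $j=2$, $f=1$ and $z=i\sqrt s$ for rational $s$, gives almost sure convergence. \qed

\medskip
\emph{Proof of Theorem \ref{th:bdd}.} Part i) follows from Theorem \ref{th:gen}, because the nonzero eigenvalues of $B_N$ are the square roots, with both signs, of those of $R_N$.

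By Lemma \ref{lem:picard} and uniqueness, $zK_z=k_s$ almost everywhere when $z=i\sqrt s$. So \eqref{eq:rho} is \eqref{eq:mu} on the imaginary axis, and \eqref{eq:mu} extends to $\C_+$ by analyticity. Together with Lemma \ref{lem:picard}, this proves ii).

Proposition \ref{pr:diag} gives $\E[L^{1,z}_N(f)]\to\int fK_z\,dx$ on the imaginary axis, and Vitali's theorem extends this to $\C_+$. The rows are exchangeable, so $\E[G_N(z)_{T+i,T+i}]$ does not depend on $i$, and it tends to $\mu_z$ by i). Lemma \ref{lem:as} completes the proof of iii). \qed

\medskip
\emph{Proof of Theorems \ref{th:logn} and \ref{th:mrm}.} A nondegenerate MRM, restricted to $[0,1]$, is a clock with $\ell=1$. So is $M_\epsilon$. Their Palm kernels are identified in Lemma \ref{lem:girs}, and Theorem \ref{th:bdd} then gives i), ii) and iii).

For iv), take $s=1$ as before, and let $k^\epsilon$ and $k$ be the solutions of \eqref{eq:gen} for $M_\epsilon$ and $M$. By \eqref{mart}, we may replace $M_\epsilon(fk)$ by $M(fk)$ in the numerator of $D_{M_\epsilon}[k](f)$. Hence \eqref{comp} gives
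\[
\|k^\epsilon-k\|_1\le\|D_{M_\epsilon}[k]-D_M[k]\|\le q\,\E\Big[Z\,\Big|\frac1{1+M_\epsilon(k)}-\frac1{1+M(k)}\Big|\Big].
\]
This tends to $0$ by martingale convergence and dominated convergence. So $K^\epsilon_z\to K_z$ in $L^1$ on the imaginary axis. Vitali's theorem for $L^1$-valued holomorphic functions extends this to $\C_+$, and \eqref{eq:mu} gives $\mu^\epsilon_z\to\mu_z$. \qed

\subsection{Regularity of the density}

Write $z=\xi+i\eta$, $C_q=(1+\sqrt q)^2$ and $H_z=(z-M(K_z))^{-1}$. A prime denotes the derivative in $z$. The bound \eqref{L2} below is the $L^2$ bound of \cite{AEK}, adapted to our setting. The main point is \eqref{deriv}, which is obtained without any spectral gap.

\begin{proposition}\label{pr:reg}
If $M$ has bounded intensity, then for $\xi\ne0$ and $\eta>0$
\begin{align}
\E|zH_z-1|^2&\le1/q,\label{L2}\\
\|K_z'\|_1+q|\mu_z'|&\le2C_q\,(\xi^2\eta)^{-2/3}.\label{deriv}
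\end{align}
\end{proposition}

\begin{proof}
It suffices to treat bounded clocks. Indeed, for the clocks $M_n$ of Lemma \ref{lem:exist}, Vitali's theorem gives $K^n_z\to K_z$ in $L^1$, locally uniformly in $z$. Then $M_n(K^n_z)\to M(K_z)$ in probability, and both bounds pass to the limit.

\emph{Step 1: a symmetric equation.} Assume $Z\le L$. Let $\mathcal M$ be the set of measures on $[0,1]$ of mass at most $L$; we may choose every $M^x$ in $\mathcal M$. On the disjoint union $\mathcal X=[0,1]\sqcup\mathcal M$, consider the measure $\nu=dx+q\,\mathrm{Law}(M)$ and the bounded positive kernel $S$ given by
\[
Sh(x)=q\,\ell(x)\,\E[h(M^x)]\quad(x\in[0,1]),\qquad Sh(\alpha)=\int_0^1h\,d\alpha\quad(\alpha\in\mathcal M).
\]
By \eqref{palm}, the measure $\nu(da)S(a,db)$ on $\mathcal X^2$ is symmetric. Let $m$ be equal to $K_z$ on $[0,1]$ and to $(z-\alpha(K_z))^{-1}$ at $\alpha\in\mathcal M$. Then
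\begin{equation}\label{qve}
1/m=z-Sm,\qquad\text{that is,}\qquad zm-1=m\,Sm .
\end{equation}
Write $m=|m|e^{-i\vartheta}$ with $0<\vartheta<\pi$, and put $\sigma=\sin\vartheta$. The imaginary part of \eqref{qve} reads $\sigma/|m|=\eta+S(|m|\sigma)$. For fixed $z$, the functions $|m|$ and $\sigma$ are bounded above and away from zero, so all the integrals below are finite. We also have
\begin{equation}\label{sub}
|m|\,S(|m|\sigma)\le\sigma .
\end{equation}
Define the symmetric measure $F(da,db)=|m_a||m_b|\,\nu(da)S(a,db)$. By \eqref{sub}, for every $\phi\ge0$,
\begin{equation}\label{schur}
\iint\phi_a\,\frac{\sigma_b}{\sigma_a}\,dF\le\int\phi\,d\nu .
\end{equation}

\emph{Step 2: the $L^2$ bound.} By \eqref{qve}, the Cauchy--Schwarz inequality and \eqref{sub},
\[
|zm-1|^2\le|m|^2\,S(|m|\sigma)\,S(|m|/\sigma)\le\sigma|m|\,S(|m|/\sigma).
\]
Integrate over $\mathcal M$. The kernel $S$ only links $\mathcal M$ to $[0,1]$, so symmetry and \eqref{schur} with $\phi=\ind_{[0,1]}$ bound the result by $1$. This is \eqref{L2}. In the same way, $\int_0^1|zm-1|^2dx\le q$. The two bounds together give
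\begin{equation}\label{L1}
|z|\int|m|\,d\nu\le1+q+2\sqrt q=C_q .
\end{equation}

\emph{Step 3: an energy estimate.} At each point of $\mathcal X$, $m$ is a holomorphic map from $\C_+$ to the lower half-plane. The Schwarz--Pick lemma gives
\begin{equation}\label{pick}
\eta\,|m'|\le|\Im m| .
\end{equation}
Put $u=m'/m$, $J=\int|m'|\,d\nu$ and $\Theta(a,b)=\vartheta_a+\vartheta_b$. Differentiating \eqref{qve} gives $u-mS(mu)=-m$. Multiply by $\bar u$, integrate, and take real parts. By the symmetry of $F$,
\[
\int|u|^2d\nu-\iint\Re(\bar u_au_b)\cos\Theta\,dF=-\Re\int m\bar u\,d\nu\le J .
\]
We bound the first term from below by \eqref{schur}. In the second we use $2|u_au_b|\le|u_a|^2\sigma_b/\sigma_a+|u_b|^2\sigma_a/\sigma_b$ and symmetry. Since $1-|\cos\Theta|\ge\frac12\sin^2\Theta$, we obtain
\[
\iint|u_a|^2\,\frac{\sigma_b}{\sigma_a}\,\sin^2\Theta\,dF\le2J .
\]
By \eqref{qve}, $\Im(zm)=\Im(m\,Sm)$. Also $\iint(\sigma_a/\sigma_b)\,dF\le1+q\le C_q$, by symmetry and \eqref{schur}. The Cauchy--Schwarz inequality now gives
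\begin{equation}\label{energy}
\int|u|\,|\Im(zm)|\,d\nu\le\iint|u_a|\,|\sin\Theta|\,dF\le\sqrt{2C_qJ}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{pick}, $|\xi|\eta|m'|\le|\xi||\Im m|\le|\Im(zm)|+\eta|m|$. Multiply by $|u|$, integrate, and use \eqref{energy}:
\[
|\xi|\,\eta\int\frac{|m'|^2}{|m|}\,d\nu\le\sqrt{2C_qJ}+\eta J .
\]
By \eqref{pick} and \eqref{L1}, $\eta J\le C_q/|z|\le C_q/\eta$, and so $\eta J\le\sqrt{C_qJ}$. Therefore
\[
J^2\le\int|m|\,d\nu\int\frac{|m'|^2}{|m|}\,d\nu\le\frac{C_q}{|\xi|}\cdot\frac{(1+\sqrt2)\sqrt{C_qJ}}{|\xi|\,\eta}.
\]
This gives $J\le2C_q(\xi^2\eta)^{-2/3}$, and the left-hand side of \eqref{deriv} is at most $J$.
\end{proof}

\emph{Proof of Theorem \ref{th:dens}.} For the clocks of Lemma \ref{lem:exist}, \eqref{eq:rho} shows that $\rho_{M_n}\to\rho_M$ weakly. So, for every clock,
\[
|z\mu_z-1|\le q^{-1/2},\qquad|\mu_z'|\le2(1+q^{-1/2})^2(\xi^2\eta)^{-2/3}.
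\]
The second bound is integrable at $\eta=0$, so $\mu_z$ extends continuously to $\R\setminus\{0\}$. By Stieltjes inversion, $\upsilon$ has there the density $-\Im\mu_x/\pi$, and the first bound gives $\upsilon(x)\le1/(\pi\sqrt q|x|)$. With $h=y-x$, integrate $\mu'$ along the three segments joining $x$, $x+ih$, $y+ih$ and $y$. This gives $|\mu_x-\mu_y|\le14(1+q^{-1/2})^2x^{-4/3}h^{1/3}$, and $14/\pi<5$. \qed

\subsection{Tails}

\emph{Proof of Theorem \ref{th:tail} i).} Let $\mathcal E$ be an event determined by $M$. Passing from the clock $M$ to $\ind_{\mathcal E}M$ sets some rows of $X_N$ to zero. Cauchy's interlacing theorem and Theorem \ref{th:gen} give, for $\lambda\ge0$,
\begin{equation}\label{interlace}
\rho_{\ind_{\mathcal E}M}((\lambda,\infty))\le\rho_M((\lambda,\infty))\le\rho_{\ind_{\mathcal E}M}((\lambda,\infty))+\P(\mathcal E^c).
\end{equation}
We consider two cases:
\begin{itemize}
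\item[$(+)$] $L>0$, \ $\mathcal E=\{Z\le L\}$, \ $a=1+\beta/\sqrt L$, \ $\mathcal U=\{\Re w>La^2\}$;
\item[$(-)$] $L>\beta^2$, \ $\mathcal E=\{Z\ge L\}$, \ $a=1-\beta/\sqrt L$, \ $\mathcal U=\{\Re w<La^2\}$.
\end{itemize}
We run the iteration \eqref{iter} for the clock $\ind_{\mathcal E}M$, with $w\in\mathcal U$. Its Palm measures may be chosen of mass at most $L$ in case $(+)$, and at least $L$ in case $(-)$. Let $\Delta(b,b')$ be the closed disc whose diameter is the real segment between $b$ and $b'$.

Suppose that $k$ takes values in $\Delta(1,a)$. Then
\[
\Re(M^x(k)-w)\le La(1-a)<0\ \text{ in case }(+),\qquad
\Re(M^x(k)-w)\ge La(1-a)>0\ \text{ in case }(-).
\]
In both cases, $(M^x(k)-w)^{-1}$ lies in $\Delta\big(0,1/(La(1-a))\big)$. Since $q\ell\le\beta^2=L(1-a)^2$, convexity gives
\[
1+q\,\ell(x)\,\E\big[(M^x(k)-w)^{-1}\big]\in\Delta(1,1/a).
\]
So the image of $k$ under \eqref{iter} again takes values in $\Delta(1,a)$.

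Let $k^n$ be the iterates of the function $1$. The functions $w\mapsto\E[\ind_{\mathcal E}(w-M(k^n))^{-1}]$ are holomorphic and uniformly bounded on $\mathcal U$. By Theorem \ref{th:bdd}, they converge on $\mathcal U\setminus\R$ to the Stieltjes transform of $\rho_{\ind_{\mathcal E}M}-\P(\mathcal E^c)\delta_0$. By Vitali's theorem, this transform extends holomorphically to $\mathcal U$. Hence the signed measure vanishes on $\mathcal U\cap\R$. We have shown that
\[
\rho_{\ind_{\mathcal E}M}\big(((\sqrt L+\beta)^2,\infty)\big)=0\ \text{ in case }(+),\qquad
\rho_{\ind_{\mathcal E}M}\big([(\sqrt L-\beta)^2,\infty)\big)=\P(Z\ge L)\ \text{ in case }(-).
\]
With \eqref{interlace} and right continuity in $y$, this gives both inequalities. \qed

\medskip
\emph{Proof of Theorem \ref{th:tail} ii).} We first check that
\begin{equation}\label{trunc}
\E[\ind_{\{Z\le L\}}M(dx)]\le2\,\E[Z\wedge L]\,dx\quad\text{on }[0,1].
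\end{equation}
The measure $\E[\ind_{\{M[x,x+1/2]\le L\}}M(dx)]$ on $\R$ is translation invariant, and on $[0,1/2]$ it dominates the left-hand side of \eqref{trunc}. Its mass on $[0,1/2]$ is at most $\E[Z\wedge L]$, because the set $\{x\in[0,1/2]:M[x,1/2]\le L\}$ has $M$-measure at most $Z\wedge L$. This proves \eqref{trunc} on $[0,1/2]$, and the other half follows by reflection.

Fix $A>1$ and $0<\epsilon<1$. Apply i) to $\ind_{\{Z\le A\lambda\}}M$, for which $\beta^2=2q\E[Z\wedge A\lambda]=o(\lambda)$. By \eqref{interlace}, for large $\lambda$,
\[
\P\big((1+\epsilon)\lambda<Z\le A\lambda\big)\le\rho_M((\lambda,\infty))\le\P\big(Z>(1-\epsilon)\lambda\big).
\]
Divide by $\P(Z>\lambda)$ and let $\lambda\to\infty$. Then let $\epsilon\to0$ and $A\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor}}

\emph{Proof of i).} The statement on moments follows from Theorem \ref{th:tail} i) and the criterion recalled in Section \ref{sec:mrm}.

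By Proposition \ref{pr:diag}, $k_s\le k_{s'}$ almost everywhere when $s\le s'$. Let $k_0=\inf_nk_{1/n}$. By \eqref{eq:rho},
\[
\int_0^1k_0\,dx=1-q+q\,\rho(\{0\}).
\]
If this integral is zero, then $\rho(\{0\})=1-1/q$. Otherwise $\E[M(k_0)]>0$. Since each $\omega_\epsilon$ is bounded on $[0,1]$, the event $\{M(k_0)>0\}$ is independent of every $\mathcal F_\epsilon$, so it has probability one. Then \eqref{eq:rho} gives $\rho(\{0\})\le\lim_{s\to0}\E[s/(s+M(k_0))]=0$, and in this case $q<1$. \qed

\medskip
\emph{Proof of ii).} We use Wong's theorem \cite[Theorem 1.1 and Corollary 1.2]{Wong} in dimension one. Consider the chaos with parameter $\gamma\in(0,\sqrt2)$ of a field with covariance $-\ln|t-u|+f(t,u)$ near $[0,1]$, where $f$ is continuous and in $H^\sigma_{\rm loc}$ for some $\sigma>1$. Then
\[
\P(Z>\lambda)\sim c_\gamma\,\lambda^{-2/\gamma^2}\int_0^1e^{(2/\gamma^2-1)f(t,t)}dt .
\]
Here $f(t,u)=\ln\max(\tau,|t-u|)$ is Lipschitz and smooth off two lines, so it lies in $H^\sigma_{\rm loc}$ for $\sigma<3/2$. Also $f(t,t)=\ln\tau$. For the critical MRM with $\tau=1$, $\lambda\P(Z>\lambda)$ has a positive finite limit by \cite{BKNSW}. In both cases we conclude by Theorem \ref{th:tail} ii). \qed

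\medskip
\emph{Proof of iii).} Suppose that $\upsilon(\xi)=0$ for some $\xi>0$. By \eqref{deriv}, $K_{\xi+i\eta}$ converges in $L^1$, as $\eta\to0$, to a function $K$ with $\Im K\le0$. By \eqref{eq:mu}, $\int K\,dx=q\mu_\xi+(1-q)/\xi$. This number is real, so $K$ is real. Moreover $M(K_{\xi+i\eta})\to W:=M(K)$ in $L^1(\P)$. By \eqref{L2}, Fatou's lemma and uniform integrability,
\[
\E[(\xi-W)^{-2}]<\infty,\qquad\mu_\xi=\E[(\xi-W)^{-1}].
\]
Let $Q=[-\tau/2,1+\tau/2]\times[\tau,\infty)$ and $\Gamma=\Lambda(Q)/\theta(Q)$, a nondegenerate Gaussian variable. For $t\in[0,1]$ and $\epsilon\le\tau$ we have $\theta(A_\epsilon(t)\cap Q)=1$. Hence the Gaussian family $(\omega_\epsilon(t)-\Gamma)$ is independent of $\Gamma$, and $W=e^\Gamma W'$ with $W'$ independent of $\Gamma$.

If $\P(W'>0)>0$, integrating first over $\Gamma$ gives $\E[(\xi-W)^{-2}]=\infty$. So $W\le0$ almost surely, and $\mu_\xi>0$. But then $\E[W]=\int K\,dx=q\mu_\xi+(1-q)/\xi>0$, because $q\le1$. This is a contradiction. \qed

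\appendix

\section{Girsanov transform}

The following lemma is the classical description of the Peyri\`ere measure \cite{KP}. It takes the place of the estimates of \cite[Appendix C]{ARV}, which require $\psi(2)<1$.

\begin{lemma}\label{lem:girs}
Let $M$ be a nondegenerate MRM. For every $x$, $M^x_{1/n}$ converges vaguely, almost surely, to a Radon measure $M^x$ without atoms. Restricted to $[0,1]$, the families $(M^x)$ and $(M^x_\epsilon)$ are Palm kernels of $M$ and $M_\epsilon$. In the lognormal case we may take
\[
M^x_\epsilon(dt)=e^{\operatorname{Cov}(\omega_\epsilon(t),\omega_\epsilon(x))}M_\epsilon(dt),\qquad
M^x(dt)=\Big(\frac\tau{|t-x|}\Big)_+^{\gamma^2}M(dt).
\]
\end{lemma}

\begin{proof}
Under the probability $e^{\omega_\epsilon(x)}\P$, the restriction of $\Lambda$ to $\{y\ge\epsilon\}$ has the same law as that of $\Lambda^x$. This is checked on the characteristic functions of disjoint sets, and it gives the Palm kernel of $M_\epsilon$.

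Write $\mathbf M=(M_{1/n})_{n\ge1}$ and $\mathbf M^x=(M^x_{1/n})_{n\ge1}$. Let $F\ge0$ depend only on $x$ and on the first $n$ terms of the sequence. By \eqref{mart},
\[
\E\int_0^1F(x,\mathbf M)\,M(dx)=\int_0^1\E\big[F(x,\mathbf M)e^{\omega_{1/n}(x)}\big]dx=\int_0^1\E[F(x,\mathbf M^x)]\,dx .
\]
By the monotone class theorem, the two outer terms agree for every measurable $F\ge0$. Let $F$ be the indicator that the sequence does not converge vaguely to a Radon measure without atoms. The left-hand side is then zero. So $\mathbf M^x$ converges almost surely to such a measure for almost every $x$, and hence for every $x$ by translation invariance. Applying the identity to functions of the limit gives \eqref{palm}.

In the lognormal case, $\varphi(p-i)=\varphi(p)+i\gamma^2p$, so we may take $\Lambda^x=\Lambda+\gamma^2\theta(\cdot\cap A_0(x))$. This gives the formula for $M^x_\epsilon$. For $\epsilon\le\tau$ and $|t-x|\ge\epsilon$, we have $\theta(A_\epsilon(t)\cap A_0(x))=\ln_+(\tau/|t-x|)$. So the formula for $M^x$ holds on $\R\setminus\{x\}$, and neither $M$ nor $M^x$ has an atom at $x$. In particular, the weight is almost surely $M$-integrable on $[0,1]$.
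\end{proof}

\section{Two examples}\label{app:ex}

\emph{Proof of Proposition \ref{pr:jumps}.} Let $T\ge4$. Each row is $r=ge_a+g'e_b$, where $g,g'$ are independent standard Gaussian variables and $\{a,b\}$ is an independent random pair of indices. If $T$ is even, this pair is uniform among $T/2$ disjoint pairs. If $T$ is odd, it is uniform among the $T$ edges of a cycle.

By symmetry, $\E[(rr^\top)^j]$ equals $\E[(g^2+g'^2)^j]/T$ times the identity. Expand
\[
\frac1N\E\big[\tr\widetilde R_N^4\big]=\frac1N\sum_{i_1,\dots,i_4}\E\big[\tr r_{i_1}r_{i_1}^\top\cdots r_{i_4}r_{i_4}^\top\big]
\]
according to the partition of $\{1,2,3,4\}$ given by equal indices. For a noncrossing partition, we integrate one interval block at a time, and the contribution converges as $N\to\infty$. The only crossing partition contributes $(N-1)\E[(r_1^\top r_2)^4]$.

Given the supports of $r_1$ and $r_2$, the mean of $(r_1^\top r_2)^4$ is $24$ if they coincide, $9$ if they share exactly one index, and $0$ otherwise. So the crossing contribution tends to $2\cdot24=48$ along even $N$, and to $24+2\cdot9=42$ along odd $N$. Thus the fourth moment of $\E[\mu_{R_N}]$ does not converge.

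On the other hand, $\widetilde R_N\le2\diag(\widetilde R_N)$, since each row has two nonzero entries. Each diagonal entry of $\widetilde R_N$ is a chi-square variable with a Binomial$(N,2/N)$ number of degrees of freedom. So the fifth moment of $\E[\mu_{R_N}]$ is bounded, and weak convergence would force the fourth moment to converge. \qed

\medskip
\emph{Optimality of the exponent $1/3$.} Cusps are known to occur for sample covariance matrices \cite{HHN}, and we give an explicit one. Take $q=5/9$ and $M=Z\,dx$, with $\P(Z=1)=9/10$ and $\P(Z=3)=1/10$. Then $k=zK_z$ is constant in $x$. With $w=z^2$, it satisfies $1-k=q\E[Zk/(Zk-w)]$. Writing $w/k=2+t$, this becomes
\[
w=2+t+q\,\E[Z]+q\,\E\Big[\frac{Z^2}{2+t-Z}\Big]=\frac83-\frac{t^3}{1-t^2}.
\]
As $w\to8/3$, we get $t\to0$ and $|t|\sim|w-8/3|^{1/3}$. So $|k-4/3|$ is of exact order $|w-8/3|^{1/3}$. Since $k=qz\mu_z+1-q$, the function $\mu_z$ is not H\"older of any order greater than $1/3$ near $\sqrt{8/3}$. By the Plemelj--Privalov theorem, neither is the density of $\upsilon$.

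\end{document}
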